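\documentclass[a4paper,10pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Heat content and eigenfunctions with non-zero mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Steinerberger and Venkatraman showed that at least $cn^{1/m}(\log n)^{-1/2}$ of the first $n$ Dirichlet eigenfunctions of a smooth domain in $\R^m$ have non-zero mean. For a ball this number is of order $n^{1/m}$. We remove the logarithm for every open set of finite measure, and find the sharp constant in terms of the inradius. Among smooth convex domains the ball is the unique asymptotic minimiser, and the number grows faster than $n^{1/m}$ unless the domain has constant width.
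\end{abstract}

\noindent Mathematics Subject Classification (2020): 35P20; 35K05; 58J50; 42A38.
\begin{center}
\textbf{Keywords}: Heat content, Dirichlet eigenfunctions, spectral gap, billiards, constant width.
\end{center}

\section{Introduction}\label{sec1}

Let $\Omega$ be a non-empty open set in $\R^m$, $m\ge2$, with finite Lebesgue measure $|\Omega|$. The Dirichlet Laplacian $-\Delta_\Omega$ has eigenvalues $0<\lambda_1\le\lambda_2\le\dots$ and a corresponding real orthonormal basis of eigenfunctions $\phi_1,\phi_2,\dots$. We call $\omega_j=\lambda_j^{1/2}$ the frequencies of $\Omega$. If $\Omega$ has initial temperature $1$ and its boundary is held at temperature $0$, then the heat remaining at time $t$ is the heat content
\begin{equation}\label{e1}
Q_\Omega(t)=\sum_{j=1}^\infty e^{-t\lambda_j}\left(\int_\Omega\phi_j\right)^2.
\end{equation}
Only the eigenfunctions with non-zero mean contribute to \eqref{e1}. We put
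\begin{equation*}
\Lambda_\Omega=\Big\{\omega_j:\int_\Omega\phi_j\ne0\Big\},\qquad
N_\Omega(\omega)=\#\big(\Lambda_\Omega\cap(0,\omega]\big),\qquad
\D(\Omega)=\liminf_{\omega\to\infty}\frac{N_\Omega(\omega)}{\omega}.
\end{equation*}
The set $\Lambda_\Omega$ is taken without multiplicities. It is determined by $Q_\Omega$, and so does not depend on the basis. See \cite{MM} for its relation to Brownian exit times.

We also count the eigenfunctions themselves, by
\begin{equation*}
J_\Omega(n)=\#\Big\{j\le n:\int_\Omega\phi_j\ne0\Big\}.
\end{equation*}
For any basis $J_\Omega(n)\ge N_\Omega(\omega_n)-1$. Let $v_m$ be the measure of the unit ball. Weyl's law, which holds for all open sets of finite measure \cite{R}, states that $\omega_n\sim2\pi(v_m|\Omega|)^{-1/m}n^{1/m}$. Hence
\begin{equation}\label{e2}
\liminf_{n\to\infty}\frac{J_\Omega(n)}{n^{1/m}}\ge\frac{2\pi\,\D(\Omega)}{(v_m|\Omega|)^{1/m}}.
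\end{equation}

Symmetry can make most of the means vanish. In the next two examples we use the basis given by separation of variables.

\begin{example}\label{exa1}{\rm
Let $B$ be a ball of radius $r$. The non-radial eigenfunctions have mean zero. A radial one has non-zero mean, since $\lambda_j\int_B\phi_j=-\int_{\partial B}\partial_\nu\phi_j$ and the outward normal derivative $\partial_\nu\phi_j$ is a non-zero constant. So $\Lambda_B$ consists of the positive zeros of the Bessel function of order $\frac m2-1$, divided by $r$. It follows that
\begin{equation*}
N_B(\omega)\sim\frac{r\omega}{\pi},\qquad J_B(n)\sim2v_m^{-2/m}n^{1/m}.
\end{equation*}}
\end{example}

\begin{example}\label{exa2}{\rm
Let $S=\{a<|x|<b\}$. Again only radial eigenfunctions can have non-zero mean, and their frequencies are asymptotic to $k\pi/(b-a)$, $k=1,2,\dots$. Hence
\begin{equation*}
\limsup_{n\to\infty}\frac{J_S(n)}{n^{1/m}}\le\frac{2(b-a)}{(v_m|S|)^{1/m}}.
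\end{equation*}
The right-hand side is small for thin shells. So a general lower bound of order $n^{1/m}$ must involve the geometry, for instance through the inradius.}
\end{example}

In their study of isospectral operators with different heat contents, van den Berg, Dryden and Kappeler \cite{BDK} observed that a Schr\"odinger operator on an interval with smooth potential has infinitely many eigenfunctions with non-zero mean. The reason is that its heat content has a non-zero term of order $t^{1/2}$ as $t\downarrow0$. Steinerberger and Venkatraman \cite{SV} took up the question of how few such eigenfunctions a domain can have, with the ball as the presumed extreme case. They proved for bounded domains with smooth boundary that
\begin{equation}\label{e3}
J_\Omega(n)\ge c_\Omega\,n^{1/m}(\log n)^{-1/2}.
\end{equation}
This leaves open whether the logarithm is needed, and whether the ball really is extremal. The aim of this paper is to answer these questions.

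We follow the idea of \cite{BDK} that the small-time behaviour of the evolution of the constant function forces many of the means to be non-zero. We apply it to the wave equation in place of the heat equation. A wave with initial value $1$ remains exactly equal to $1$ at a point until the influence of the boundary arrives. This produces a measure which lives on $\pm\Lambda_\Omega\cup\{0\}$ and whose Fourier transform vanishes on an interval. The support of such a measure cannot be sparse. That principle is classical, see \cite{L,P}, and Eremenko and Novikov \cite{EN} proved the stronger assertion in which sign changes are counted.

In Section \ref{sec2} we prove that $\D(\Omega)\ge\rho(\Omega)/\pi$ for every open set of finite measure, where $\rho(\Omega)$ is the inradius. Balls give equality. This removes the logarithm and the smoothness assumption from \eqref{e3}, and identifies the best constant. See Theorem \ref{the1} and Corollary \ref{cor1}.

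In Section \ref{sec3} we assume that the boundary is smooth. We replace $2\rho(\Omega)$ by the longest time for which a billiard trajectory that leaves the boundary orthogonally can avoid a second orthogonal impact. The argument is related to the Kuznecov sum formulae of \cite{Z,HHHZ}, and to the role of returning geodesics in \cite{SaV}. For smooth boundaries a formula of that type already gives a bound $N_\Omega(\omega)\ge c\,\omega$ for large $\omega$ with some $c>0$, and this much may be known to experts. We need the exact constant.

In Section \ref{sec4} we deduce that the ball is the unique minimiser of the left-hand side of \eqref{e2} among smooth convex domains. We also show that $J_\Omega(n)/n^{1/m}\to\infty$ for every such domain which is not of constant width. There is a similar result for domains with disconnected boundary. The Appendix contains a proof of the form of the gap principle that we use.

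\section{Heat content and open sets}\label{sec2}

We write $\widehat\mu(t)=\int_\R e^{-it\xi}d\mu(\xi)$, in the sense of tempered distributions. The following proposition is proved in the Appendix. The number of points in \eqref{e4} may be infinite.

\begin{prop}\label{gap}
Let $\mu\ne0$ be a complex Radon measure on $\R$ with $\int(1+\xi^2)^{-1}d|\mu|(\xi)<\infty$. Suppose that $\widehat\mu$ vanishes on an open interval of length $T$. Then for all real $\alpha<\beta$,
\begin{equation}\label{e4}
\liminf_{R\to\infty}\frac{\#\big(\supp\mu\cap(\alpha R,\beta R)\big)}{R}\ge\frac{(\beta-\alpha)T}{2\pi}.
\end{equation}
\end{prop}

\begin{theorem}\label{the1}
Let $\Omega$ be a non-empty open set in $\R^m$ with finite measure, and let $0\le\alpha<\beta$. Then
\begin{equation}\label{e5}
\liminf_{\omega\to\infty}\frac{N_\Omega(\beta\omega)-N_\Omega(\alpha\omega)}{\omega}\ge\frac{(\beta-\alpha)\rho(\Omega)}{\pi}.
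\end{equation}
In particular $\D(\Omega)\ge\rho(\Omega)/\pi$. Equality holds if $\Omega$ is a ball.
\end{theorem}

\begin{proof}
Let $B(x_0;r)\subset\Omega$ be an open ball and let $0<\varepsilon<r$. Choose a real $f\in C_c^\infty(B(x_0;\varepsilon))$ with $\int f=1$. Let $w$ be the solution of $\partial_t^2w=\Delta w$ on $\R^m\times\R$ with $w(\cdot;0)=f$ and $\partial_tw(\cdot;0)=0$.

For $|t|<r-\varepsilon$ the smooth function $w(\cdot;t)$ has compact support in $\Omega$. So for these $t$ it solves the wave equation for $\Delta_\Omega$, and
\begin{equation*}
w(\cdot;t)=\sum_{j=1}^\infty\cos(\omega_jt)\left(\int_\Omega f\phi_j\right)\phi_j\quad\text{in }L^2(\Omega).
\end{equation*}
Since $\frac{d^2}{dt^2}\int w=\int\Delta w=0$, we have $\int w(\cdot;t)=1$ for all $t$. Taking the inner product with the constant function $1\in L^2(\Omega)$ gives
\begin{equation}\label{e6}
\sum_{j=1}^\infty a_j\cos(\omega_jt)=1,\quad|t|<r-\varepsilon,\qquad\text{where }a_j=\int_\Omega f\phi_j\int_\Omega\phi_j.
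\end{equation}
By the Cauchy--Schwarz inequality $\sum|a_j|\le|\Omega|^{1/2}\|f\|_2$. Hence
\begin{equation*}
\mu=\frac12\sum_{j=1}^\infty a_j(\delta_{\omega_j}+\delta_{-\omega_j})-\delta_0
\end{equation*}
is a finite measure. It is not zero, because it has an atom at $0$, and $\supp\mu\cap(0,\infty)\subset\Lambda_\Omega$. By \eqref{e6}, $\widehat\mu$ vanishes on an interval of length $2(r-\varepsilon)$.

Proposition \ref{gap} gives \eqref{e5} with $r-\varepsilon$ in place of $\rho(\Omega)$. We let $\varepsilon\downarrow0$ and take the supremum over $r$. The assertion about balls follows from Example \ref{exa1}.
\end{proof}

Theorem \ref{the1} and \eqref{e2} give the sharp form of \eqref{e3}.

\begin{corollary}\label{cor1}
For every non-empty open set $\Omega\subset\R^m$ with finite measure, and every orthonormal basis of eigenfunctions,
\begin{equation*}
\liminf_{n\to\infty}\frac{J_\Omega(n)}{n^{1/m}}\ge\frac{2\rho(\Omega)}{(v_m|\Omega|)^{1/m}}.
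\end{equation*}
Equality holds in Example \ref{exa1}.
\end{corollary}

By Example \ref{exa2}, this bound is within a factor $2$ of the truth for every spherical shell.

\section{Heat content and billiards}\label{sec3}

From now on $\Omega$ is a bounded connected open set with $C^\infty$ boundary, outward unit normal $\nu$ and surface measure $d\sigma$. For $p\in\partial\Omega$ let $\gamma_p$ be the unit speed billiard trajectory which leaves $p$ at time $0$ in the direction $-\nu(p)$.

We say that $T>0$ is \emph{free} for $p$ if $\gamma_p$ meets $\partial\Omega$ at only finitely many times in $(0,T]$, and each of these impacts is neither tangential nor orthogonal. Let $L(\Omega)\in(0,\infty]$ be the supremum of all $T$ which are free for some $p$. If a largest inscribed ball touches $\partial\Omega$ at $p$, then every $T<2\rho(\Omega)$ is free for $p$. So $L(\Omega)\ge2\rho(\Omega)$.

\begin{theorem}\label{the2}
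If $\Omega$ has smooth boundary then $\D(\Omega)\ge L(\Omega)/(2\pi)$. In particular, if $L(\Omega)=\infty$ then $N_\Omega(\omega)/\omega\to\infty$.
\end{theorem}

The proof uses a measure whose Fourier transform is smooth on $(0,T)$ but need not vanish there. We recover an exact gap by translating this measure to infinity.

Fix $p$, and $T$ free for $p$. Trajectories with transversal impacts depend continuously on their initial data. So we may choose a real $f\in C^\infty(\partial\Omega)$, supported near $p$, such that $\int f\,d\sigma=1$ and $T$ is free for every point of $\supp f$. For real $h\in L^2(\partial\Omega)$ put
\begin{equation*}
b_j(h)=\frac1{\omega_j}\int_{\partial\Omega}h\,\partial_\nu\phi_j\,d\sigma,
\end{equation*}
and define
\begin{equation*}
a_j=b_j(1)b_j(f),\qquad\mu=\sum_{j=1}^\infty a_j(\delta_{\omega_j}+\delta_{-\omega_j}).
\end{equation*}
By the divergence theorem
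\begin{equation}\label{e7}
\int_\Omega\phi_j=-b_j(1)/\omega_j,
\end{equation}
and so $\supp\mu\cap(0,\infty)\subset\Lambda_\Omega$. The first lemma is a known consequence of Rellich's identity, see for example \cite{BH}.

\begin{lemma}\label{lem1}
We have $\sup_{\xi\in\R}|\mu|([\xi,\xi+1])<\infty$.
\end{lemma}

\begin{proof}
Let $\omega\ge\omega_1$, and let $\psi$ be a real linear combination of the $\phi_j$ with $\omega_j\in[\omega,\omega+1]$. Let $X$ be a smooth vector field on $\overline\Omega$ with $X=\nu$ on $\partial\Omega$. The divergence theorem, applied to $2(X\cdot\nabla\psi)\nabla\psi-(|\nabla\psi|^2-\omega^2\psi^2)X$, gives
\begin{align*}
\int_{\partial\Omega}(\partial_\nu\psi)^2d\sigma=\int_\Omega\Big(&2(X\cdot\nabla\psi)(\Delta+\omega^2)\psi+2\nabla\psi\cdot(DX)\nabla\psi\\
&-(|\nabla\psi|^2-\omega^2\psi^2)\operatorname{div}X\Big).
\end{align*}
Since $\|(\Delta+\omega^2)\psi\|_2\le(2\omega+1)\|\psi\|_2$ and $\|\nabla\psi\|_2\le(\omega+1)\|\psi\|_2$, we obtain $\|\partial_\nu\psi\|_{L^2(\partial\Omega)}\le C\omega\|\psi\|_2$, with $C$ depending only on $\Omega$.

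Take $\psi=\sum\omega_j^{-1}b_j(h)\phi_j$, where here and below the sum is over $\omega_j\in[\omega,\omega+1]$. Then
\begin{equation*}
\sum b_j(h)^2=\int_{\partial\Omega}h\,\partial_\nu\psi\,d\sigma\le C\|h\|_{L^2(\partial\Omega)}\Big(\sum b_j(h)^2\Big)^{1/2}.
\end{equation*}
So $\sum b_j(h)^2\le C^2\|h\|^2_{L^2(\partial\Omega)}$. We apply this with $h=1$ and $h=f$, and use the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem2}
On $(-T,T)$ the distribution $\widehat\mu-4\delta_0$ is a locally square integrable function.
\end{lemma}

\begin{proof}
Let $K(t)=0$ for $t\le0$, and
\begin{equation*}
K(t)=\sum_{j=1}^\infty a_j\frac{1-\cos(\omega_jt)}{\omega_j^2},\qquad t\ge0.
\end{equation*}
The series converges uniformly by Lemma \ref{lem1}, and $\widehat\mu(t)=2K''(t)+2K''(-t)$. So it suffices to prove that $K''-\delta_0$ is square integrable near $0$ and that $K$ is smooth on $(0,T)$.

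For $g\in C_c^\infty(\R)$ let $U_g$ be the smooth solution of the wave equation on $\overline\Omega\times\R$ which vanishes for large negative $t$ and equals $f(y)g(t)$ on $\partial\Omega\times\R$. By Green's formula $u_j(t)=\int_\Omega U_g\phi_j$ satisfies $u_j''+\omega_j^2u_j=-\omega_jb_j(f)g$. Hence
\begin{equation*}
u_j(t)=-b_j(f)\int_0^\infty\sin(\omega_js)g(t-s)ds.
\end{equation*}
Parseval's identity, \eqref{e7} and an integration by parts give $\int_\Omega U_g=K*g'$. Therefore
\begin{equation}\label{e8}
K''*g=\int_\Omega\partial_tU_g,\qquad K'''*g=\int_{\partial\Omega}\partial_\nu U_g\,d\sigma.
\end{equation}

We first consider small $t$. Choose $t_0>0$ such that $(y,s)\mapsto y-s\nu(y)$ is a diffeomorphism from $\partial\Omega\times[0,t_0]$ onto its image in $\overline\Omega$. Let $G(y,s)$ be its Jacobian, so that $G(y,0)=1$ and $\Delta s=\partial_sG/G$. Put $A=f(y)G(y,s)^{-1/2}$. Then $2\nabla A\cdot\nabla s+A\Delta s=0$.

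Let $\supp g\subset(0,\infty)$. For $t\le t_0$ the function $V=A\,g(t-s)$, extended by $0$, is smooth on $\overline\Omega$. It has the same boundary values as $U_g$, it vanishes for $t\le0$, and
\begin{equation*}
(\partial_t^2-\Delta)V=-(\Delta A)\,g(t-s).
\end{equation*}
For each $t\le t_0$ the right-hand side has norm at most $C\|g\|_{L^2(\R)}$ in $L^2(\Omega)$. The energy inequality gives
\begin{equation}\label{e9}
\|\partial_t(U_g-V)(\cdot;t_0)\|_2\le C\|g\|_{L^2(\R)}.
\end{equation}
The function $q(s)=\int_{\partial\Omega}f\,G^{1/2}d\sigma$ is smooth with $q(0)=1$, and
\begin{equation}\label{e10}
\int_\Omega\partial_tV(\cdot;t_0)=\int_0^{t_0}q(s)g'(t_0-s)ds=g(t_0)+\int_0^{t_0}q'(s)g(t_0-s)ds.
\end{equation}
By \eqref{e8}, \eqref{e9} and \eqref{e10}, $|(K''*g)(t_0)-g(t_0)|\le C\|g\|_{L^2(\R)}$. As $g$ varies, $s\mapsto g(t_0-s)$ runs through $C_c^\infty((-\infty,t_0))$. Hence $K''-\delta_0\in L^2((-\infty,t_0))$.

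Next let $U$ be the distribution solution of the wave equation which vanishes for $t<0$ and has boundary value $f(y)\delta_0(t)$. Then $U_g=U*g$, and \eqref{e8} shows that $K'''=\int_{\partial\Omega}\partial_\nu U\,d\sigma$.

We use the theorem of Melrose and Sj\"ostrand on the propagation of singularities \cite{MS}, \cite[Chap.~24]{H3}. It states that, away from the wave front set of the Dirichlet data, the boundary wave front set $WF_b(U)$ is a union of generalised bicharacteristics. These are ordinary billiard trajectories as long as their impacts are transversal. Moreover $WF_b(U)$ contains the wave front set of $\partial_\nu U|_{\partial\Omega\times\R}$.

Take a point of $WF_b(U)$ with $0<t<T$, and follow a generalised bicharacteristic in $WF_b(U)$ backwards in time. Since $U=0$ for $t<0$, it reaches the wave front set of $f(y)\delta_0(t)$. That set consists of covectors over $\supp f\times\{0\}$ with zero component along $\partial\Omega$. So the bicharacteristic is $\gamma_y$ for some $y\in\supp f$.

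Since $T$ is free for $y$, no impact of $\gamma_y$ in $(0,T)$ is orthogonal. Thus every covector in the wave front set of $\partial_\nu U$ over $\partial\Omega\times(0,T)$ has a non-zero component along $\partial\Omega$. Integration over the closed manifold $\partial\Omega$ removes such singularities. Hence $K'''$ is smooth on $(0,T)$.
\end{proof}

\noindent{\it Proof of Theorem \ref{the2}.}
It suffices to show that $\D(\Omega)\ge T/(2\pi)$. Suppose instead that $\D(\Omega)<c<T/(2\pi)$. Then $N_\Omega(\omega)-c\,\omega$ is not bounded from below. Choose $\xi_n\in[0,n]$ at which this function is within $1$ of its infimum over $[0,n]$. Then $\xi_n\to\infty$, and
\begin{equation}\label{e11}
N_\Omega(\xi_n)-N_\Omega(\xi_n-s)\le cs+1,\qquad0<s\le\xi_n.
\end{equation}

Let $\mu_n(E)=\mu(E+\xi_n)$. By Lemma \ref{lem1} a subsequence converges, vaguely and as tempered distributions, to a measure $\mu_\infty$ whose variation on unit intervals is bounded. We have $\widehat{\mu_n}(t)=e^{i\xi_nt}\widehat\mu(t)$. So Lemma \ref{lem2} and the Riemann--Lebesgue lemma give
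\begin{equation*}
\widehat{\mu_\infty}=4\delta_0\quad\text{on }(-T,T).
\end{equation*}
In particular $\mu_\infty\ne0$, and its Fourier transform vanishes on $(0,T)$.

Fix $s>0$. By \eqref{e11}, for large $n$ the set $\supp\mu_n\cap(-s,0)$ has at most $cs+1$ points. The same holds for $\mu_\infty$, because every neighbourhood of a point of $\supp\mu_\infty$ meets $\supp\mu_n$ for all large $n$ in the subsequence. Proposition \ref{gap} with $\alpha=-1$ and $\beta=0$ now gives $c\ge T/(2\pi)$, a contradiction.\hspace*{\fill}$\square$

\section{Heat content and convex domains}\label{sec4}

The \emph{normal chord} at $p\in\partial\Omega$ is the part of $\gamma_p$ up to its first impact. We denote its length by $\ell(p)$. If that impact is orthogonal then the chord is a \emph{double normal}. The next lemma shows that if $\D(\Omega)$ is finite then an extremal double normal cannot be isolated.

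\begin{lemma}\label{lem3}
Suppose that $\D(\Omega)<\infty$. Let the normal chord at $p_0$ be a double normal with other endpoint $q_0$. Suppose that $(p_0,q_0)$ is a local maximum or a local minimum of $|x-y|$ on $\partial\Omega\times\partial\Omega$. Then $\ell(p)=\ell(p_0)$ for all $p\in\partial\Omega$ near $p_0$.
\end{lemma}

\begin{proof}
By Theorem \ref{the2}, $L(\Omega)<\infty$. Choose an integer $k_0$ with $k_0\ell(p_0)>L(\Omega)$, and put $M=2(k_0!)$. The trajectory $\gamma_{p_0}$ bounces between $p_0$ and $q_0$. So on a small connected neighbourhood $W$ of $p_0$ in $\partial\Omega$ the following holds. The first $M$ impacts $x_1(p),\dots,x_M(p)$ of $\gamma_p$ are transversal, depend smoothly on $p$, and lie alternately near $q_0$ and near $p_0$. Furthermore the $k_0$th impact occurs after time $L(\Omega)$.

Let $p\in W$ and put $x_0(p)=p$. No time greater than $L(\Omega)$ is free for $p$, so the $k$th impact is orthogonal for some $k\le k_0$. The trajectory then retraces its path, and is periodic with $2k$ impacts per period. Since $2k$ divides $M$, the $M$th impact is orthogonal.

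Let $e_i$ be the unit vector from $x_i$ towards $x_{i+1}$, and let $F=\sum_{i=0}^{M-1}|x_{i+1}-x_i|$. On $W$ we have
\begin{equation*}
dF=-e_0\cdot dx_0+\sum_{i=1}^{M-1}(e_{i-1}-e_i)\cdot dx_i+e_{M-1}\cdot dx_M.
\end{equation*}
The terms in the sum vanish by the law of reflection, and the other two vanish by orthogonality. Hence $F=M\ell(p_0)$ on $W$. If $W$ is small enough, then by hypothesis the $M$ numbers $|x_{i+1}-x_i|-\ell(p_0)$ are all non-negative or all non-positive. Their sum is zero, so each of them is zero. The case $i=0$ is the assertion.
\end{proof}

\begin{theorem}\label{the3}
Let $\Omega\subset\R^m$ be a bounded convex domain with smooth boundary.
\begin{enumerate}
\item[\textup{(i)}] We have $\D(\Omega)\ge\diam(\Omega)/(2\pi)$. Consequently
\begin{equation*}
\liminf_{n\to\infty}\frac{J_\Omega(n)}{n^{1/m}}\ge2v_m^{-2/m}=\lim_{n\to\infty}\frac{J_B(n)}{n^{1/m}},
\end{equation*}
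and the inequality is strict unless $\Omega$ is a ball.
\item[\textup{(ii)}] If $\Omega$ is not of constant width then $\D(\Omega)=\infty$, and $J_\Omega(n)/n^{1/m}\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $d=\diam(\Omega)$. A segment of length $d$ in $\overline\Omega$ is orthogonal to $\partial\Omega$ at both ends, and by convexity its interior lies in $\Omega$. So it is a double normal, and every $T<d$ is free for its endpoints. Theorem \ref{the2} gives $\D(\Omega)\ge d/(2\pi)$. The isodiametric inequality states that $d\ge2(|\Omega|/v_m)^{1/m}$, with equality only for balls. Together with \eqref{e2} and Example \ref{exa1} this proves (i).

To prove (ii) suppose that $\D(\Omega)<\infty$, and let
\begin{equation*}
E=\{p\in\partial\Omega:\ell(p)=d\}=\{p\in\partial\Omega:p-d\,\nu(p)\in\overline\Omega\}.
\end{equation*}
This set is closed and non-empty. For $p\in E$ the normal chord is a double normal whose endpoints maximise $|x-y|$. So $E$ is open in $\partial\Omega$ by Lemma \ref{lem3}. Since $\partial\Omega$ is connected, $E=\partial\Omega$. Every unit vector equals $\nu(p)$ for some $p$, and the width of $\Omega$ in that direction is at least $\ell(p)=d$. No width exceeds $d$, so $\Omega$ has constant width. The assertion about $J_\Omega$ follows from \eqref{e2}.
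\end{proof}

Example \ref{exa2} shows that convexity cannot be omitted in (i). A centrally symmetric body of constant width is a ball, and so we have the following.

\begin{corollary}\label{cor2}
A centrally symmetric bounded convex domain with smooth boundary has $\D(\Omega)<\infty$ if and only if it is a ball.
\end{corollary}

Applying Lemma \ref{lem3} to a shortest chord gives a counterpart for shells.

\begin{theorem}\label{the4}
Let $\Omega$ be a bounded connected open set whose boundary is smooth and not connected. If $\D(\Omega)<\infty$ then $\Omega$ is a shell of constant thickness. That is, there are a component $\Gamma$ of $\partial\Omega$ and $\delta>0$ such that
\begin{equation*}
\Omega=\{p-s\nu(p):p\in\Gamma,\ 0<s<\delta\}.
\end{equation*}
\end{theorem}

\begin{proof}
Let $\Gamma$ be any component of $\partial\Omega$. Put $\Gamma'=\partial\Omega\setminus\Gamma$, $\delta=\dist(\Gamma,\Gamma')$ and $E=\{p\in\Gamma:\dist(p,\Gamma')=\delta\}$. The set $E$ is closed and non-empty.

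A segment of length $\delta$ from $p\in E$ to $\Gamma'$ is orthogonal to $\partial\Omega$ at both ends, and its interior does not meet $\partial\Omega$. The hypersurface $\Gamma$ separates $\R^m$, with $\Omega$ and $\Gamma'$ on the same side. So the segment enters $\Omega$ at $p$. It is therefore a double normal whose endpoints locally minimise $|x-y|$. By Lemma \ref{lem3} the normal chords at nearby points have length $\delta$, and they end on $\Gamma'$. Hence $E$ is open in $\Gamma$, and $E=\Gamma$.

For $0<s<\delta$ it follows that $p$ is the unique point of $\Gamma$ nearest to $p-s\nu(p)$. So $(p,s)\mapsto p-s\nu(p)$ is a continuous injection of $\Gamma\times(0,\delta)$ into $\Omega$. Its image is open by invariance of domain. It is closed in $\Omega$ since $\Gamma$ is compact and the segments end on $\partial\Omega$. Hence the image is $\Omega$.
\end{proof}

For example, $J_\Omega(n)/n^{1/m}\to\infty$ for every ellipsoid other than a ball, and for every region between two nested spheres with different centres.

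We have not decided whether a non-spherical body of constant width, or a non-spherical shell of constant thickness, can have $\D(\Omega)<\infty$. For these domains $L(\Omega)$ is finite, and a finer argument would be needed.

\section{Appendix: Measures with a spectral gap}\label{sec5}

Below we prove Proposition \ref{gap}. The method is standard in the theory of functions of exponential type, compare \cite[Section 16.1]{H2}. We write $z=x+iy$.

\begin{lemma}\label{lem4}
Let $H$ be holomorphic and not identically zero on $\{y>0\}$, with $|H|\le1$. There exists $\kappa\ge0$ such that $R^{-1}\log|H(Rz)|\to-\kappa y$ in $L^1(P)$ as $R\to\infty$, for every half-disc $P=\{|z|<M,\ y>0\}$.
\end{lemma}

\begin{proof}
The canonical factorisation of $H$ gives
\begin{equation*}
-\log|H(z)|=\kappa y+\int k(z,\zeta)\,d\tau(\zeta).
\end{equation*}
Here $\kappa\ge0$, and $\tau$ is a positive measure on the closed upper half-plane with $\int(1+|\zeta|^2)^{-1}d\tau<\infty$. The kernel is
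\begin{equation*}
k(z,\zeta)=\frac1{\im\zeta}\log\left|\frac{z-\overline\zeta}{z-\zeta}\right|\quad(\im\zeta>0),\qquad
k(z,\zeta)=\frac{2y}{|z-\zeta|^2}\quad(\zeta\in\R).
\end{equation*}
The inequality $\log(1+u)\le u$ gives
\begin{equation*}
0\le k(z,\zeta)\le\min\{2|z-\zeta|^{-1},\,2y|z-\zeta|^{-2}\}.
\end{equation*}
Hence $\int_Pk(z,\zeta)\,dx\,dy\le C_M(1+|\zeta|^2)^{-1}$. Since $k(Rz,\zeta)=R^{-1}k(z,\zeta/R)$, we obtain
\begin{equation*}
\int_P\big|R^{-1}\log|H(Rz)|+\kappa y\big|\,dx\,dy\le C_M\int\frac{d\tau(\zeta)}{R^2+|\zeta|^2}.
\end{equation*}
The right-hand side tends to $0$ by dominated convergence.
\end{proof}

\noindent{\it Proof of Proposition \ref{gap}.}
Let $0<a<T/2$. We multiply $\mu$ by a Schwartz function which is non-zero at some point of $\supp\mu$, and whose Fourier transform is supported in a sufficiently short interval. We then multiply by a suitable exponential $e^{ic\xi}$. These operations do not enlarge the support. So we may assume that $\mu$ is finite and non-zero, and that $\widehat\mu=0$ on $(-a,a)$. We may also assume that $\supp\mu\ne\R$, since otherwise \eqref{e4} is trivial.

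The function
\begin{equation*}
F(z)=\int_\R\frac{d\mu(\xi)}{\xi-z}
\end{equation*}
is holomorphic on the connected set $\C\setminus\supp\mu$. By the Stieltjes inversion formula it is not identically zero, and so it is not identically zero on either half-plane. For $y>0$ we have $F(z)=i\int_0^\infty e^{izt}\widehat\mu(t)dt$, and there is a similar formula for $y<0$. Hence
\begin{equation}\label{e12}
|F(z)|\le|\mu|(\R)\,|y|^{-1}e^{-a|y|}.
\end{equation}

Write $\mu=\sum_{l=0}^3i^l\mu_l$ with finite positive measures $\mu_l$, and let $F_l$ be the corresponding transforms. For $y>0$ we have $\im F_l\ge0$. So $H=\prod_l(F_l+i)^{-1}$ satisfies $|H|\le1$ and $|FH|\le4$. We apply Lemma \ref{lem4} to $H$ and to $FH/4$, and argue in the same way for $y<0$. This gives constants $\kappa_\pm$ such that
\begin{equation*}
u_R(z)=R^{-1}\log|F(Rz)|\longrightarrow-\kappa_\pm|y|\quad(\pm y>0)
\end{equation*}
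in $L^1_{\rm loc}(\C)$. By \eqref{e12}, $\kappa_\pm\ge a$. It follows that for every $\psi\in C_c^\infty(\C)$,
\begin{equation}\label{e13}
\lim_{R\to\infty}\int_\C u_R\,\Delta\psi\,dx\,dy=-(\kappa_++\kappa_-)\int_\R\psi(x)dx.
\end{equation}

Let $0\le\psi\le1$, with support in the strip $\{\alpha<x<\beta\}$, and let $n(R)=\#(\supp\mu\cap(\alpha R,\beta R))$. If $n(R)$ is finite then $F(Rz)$ is meromorphic in this strip, with $n(R)$ poles, all simple. There $\Delta u_R$ is $2\pi/R$ times the counting measure of the zeros minus that of the poles. Therefore
\begin{equation*}
\int_\C u_R\,\Delta\psi\,dx\,dy\ge-\frac{2\pi n(R)}{R},
\end{equation*}
and this also holds if $n(R)=\infty$. By \eqref{e13},
\begin{equation*}
\liminf_{R\to\infty}\frac{n(R)}R\ge\frac a\pi\int_\R\psi(x)dx.
\end{equation*}
We let $\int_\R\psi$ tend to $\beta-\alpha$ and $a$ tend to $T/2$ to obtain \eqref{e4}.\hspace*{\fill}$\square$

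\end{document}
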